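\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The largest eigenvalue of random subgraphs\\ of arbitrary regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be obtained from a regular graph $H$ by keeping each edge independently with probability $p$. We prove that for all $H$ and $p$, almost surely $\lambda_1(G)=(1+o(1))\max\{\sqrt\Delta,\Phi\}$ whenever this maximum tends to infinity. Here $\Delta$ is the maximum degree of $G$ and $\Phi$ is the value of a deterministic entropy problem. We also show that the upper tail of $\lambda_1(G)$ is governed, for all $H$ and $p$, by the cheaper of two mechanisms: a change of the edge probabilities and a single vertex of high degree. For a random graph with arbitrary independent edges we prove that $\lambda_1=(1+o(1))\Phi$ as soon as $\Phi^2\gg1+\Delta\log\Delta$.
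\end{abstract}

\section{Introduction}

A {\em profile} is a symmetric $n$-by-$n$ matrix $P=(p_{uv})$ with zero diagonal and entries in $[0,1]$. The random graph $G=G(P)$ on the vertex set $\{1,\ldots,n\}$ contains each pair $uv$ with probability $p_{uv}$, independently of the other pairs. We write $A$ for its adjacency matrix, $\lambda_1=\|A\|$ for its largest eigenvalue, $\Delta$ for its maximum degree and $d$ for its maximum expected degree. The main example is the {\em random subgraph} $H_p$ of a graph $H$, for which $P$ is $p$ times the adjacency matrix of $H$. A property holds {\em almost surely} (a.s.) along a sequence of such models if its probability tends to one.

Krivelevich and Sudakov \cite{KS} proved that in $G(n,p)$, that is for $H=K_n$, a.s.
\begin{equation}\label{ks}
\lambda_1=(1+o(1))\max\{\sqrt\Delta,d\}.
\end{equation}
Soshnikov and Sudakov \cite{SS} obtained the same formula for the hypercube. The edge of the spectrum of $G(n,p)$ has since been described in much finer detail, see \cite{ADK,HM}. For a general profile, matrix concentration gives $\lambda_1=\|P\|+O(\sqrt{d\log n})$ when $d\ge\log n$ \cite{CR,Oli}. Benaych-Georges, Bordenave and Knowles \cite{BBK} treated sparser inhomogeneous graphs whose edge probabilities are all very small. The norms of Gaussian and sign matrices with an arbitrary pattern are estimated, up to constant or slowly growing factors, in \cite{Lat,LHY,LS}. These results do not give the asymptotic value of $\lambda_1(H_p)$ for a general $H$, and we will see that (\ref{ks}) can fail.

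The upper tail of $\lambda_1(G(n,p))$ has been studied one range of $p$ at a time. Constant $p$ is covered by \cite{CV,LZ}, the range $n^{-1/2}\ll p\ll1$ by \cite{BG,CD}, and the very sparse range, where $\sqrt\Delta$ dominates, by \cite{BBG}. Basak \cite{Bas} dealt with $\sqrt{\log n/\log\log n}\ll np\le n^{1/2-o(1)}$, and found that for $p$ below $n^{-2/3}$ the deviation is caused by one vertex of high degree.

In this paper we treat both questions for every regular graph $H$ and every $p$. To see what the answer should be, consider two ways in which $\lambda_1$ can be large. First, $\lambda_1\ge\sqrt\Delta$. Second, $G$ may look like a sample from another profile $Q$, and then $\lambda_1$ is roughly at least $\|Q\|$. This has probability about $e^{-\cost(Q)}$, where
$$
\cost(Q)=\sum_{u<v}h(q_{uv},p_{uv}),\qquad h(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
$$
A deviation of cost $\log r$ should be expected if there are about $r$ disjoint places for it. Let $Q^W$ be the matrix $Q$ with the rows and columns in a vertex set $W$ replaced by zeros, and put
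$$
\Phi=\max_{1\le r\le n}\ \min_{|W|<r}\ \max\big\{\|Q^W\|:\ \cost(Q)\le\log r\big\}.
$$
The choice $r=1$ gives $\Phi\ge\|P\|$. The device of deleting a set $W$ is taken from \cite{LHY,LS}. Our main result is that nothing else contributes.

\begin{theo}\label{t1}
Let $H$ be a regular graph and let $G=H_p$. Then almost surely
$$
\lambda_1(G)=(1+o(1))\max\big\{\sqrt\Delta,\Phi\big\},
$$
along every sequence of pairs $(H,p)$ for which this maximum tends to infinity in probability.
\end{theo}

The formula simplifies when $H$ is symmetric.

\begin{coro}\label{c1}
Let $H$ be a vertex transitive graph of degree $D$ on $n\to\infty$ vertices.

\noindent $(i)$\, $\Phi=(1+o(1))\max\{\|Q\|:\cost(Q)\le\log n\}$.

\noindent $(ii)$\, Suppose that $p\le1/2$, that $D\ge\log n$, and that any two vertices of $H$ have $o(D)$ common neighbors. Let $\rho$ be the maximum of $\lambda_1(F)$ over the subgraphs $F$ of $H$ with at most $\log n/\log(1/p)$ edges. Then a.s. $\lambda_1(H_p)=(1+o(1))\max\{\sqrt\Delta,Dp,\rho\}$, provided this maximum tends to infinity.
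\end{coro}

The results of \cite{KS,SS} are special cases, as we check at the end of Section 3. For a new example let $H$ be the Hamming graph on words of length $k$ over $k$ letters, and let $p=k^{-a}$ with $a>1$ fixed. A routine computation gives $\Delta=(1+o(1))k/(a-1)$, and cliques give $\rho=(1+o(1))\sqrt{2k/a}$. Hence a.s.
$$
\lambda_1(H_p)=(1+o(1))\max\Big\{k^{2-a},\ \sqrt{k/(a-1)},\ \sqrt{2k/a}\Big\},
$$
and (\ref{ks}) fails for every $a>2$.

The same two mechanisms control the upper tail. Define
$$
I_W(\lambda)=\min\{\cost(Q):\|Q^W\|\ge\lambda\},\qquad I(\lambda)=I_\emptyset(\lambda),
$$
where $\min\emptyset=\infty$. The function $I$ is the mean-field rate in the sense of Chatterjee and Dembo \cite{ChD}.

\begin{theo}\label{t2}
For every $\eps>0$ there is $\lambda_0$ with the following property. Let $H$ be any graph with $n$ vertices and maximum degree $D$, let $0<p\le1$ and let $\lambda\ge\max\{\lambda_0,Dp\}$. Put
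$$
\Psi(\lambda)=\min\big\{I(\lambda),\ -\log\Pr(\Bin(D,p)\ge\lambda^2)\big\}.
$$
Then
$$
\Pr\big(\lambda_1(H_p)\ge(1-\eps)\lambda\big)\ge\tfrac13e^{-\Psi(\lambda)},\qquad
\Pr\big(\lambda_1(H_p)\ge(1+\eps)\lambda\big)\le ne^{-\Psi(\lambda)}.
$$
\end{theo}

For regular $H$ the condition $\lambda\ge Dp$ loses nothing, since $\|P\|=Dp$. So the theorem gives the logarithm of the upper tail, up to a factor $1\pm\eps$ in $\lambda$, whenever $\Psi\gg\log n$. For $H=K_n$ this includes the range $p=n^{-1/2+o(1)}$ lying between \cite{Bas} and \cite{CD}. For instance, the rate found in \cite{Bas} persists for all $p=o(n^{-1/2})$.

\begin{coro}\label{c2}
Fix $\delta>0$. Suppose that $np^2\to0$, $\lambda\to\infty$ and $(1+\delta)np\le\lambda\le\sqrt n/2$. If
$R=\lambda^2\min\{\frac12\log(1/p),\log(\lambda^2/(np))\}\gg\log n$, then $\Pr(\lambda_1(G(n,p))\ge\lambda)=e^{-(1+o(1))R}$.
\end{coro}

Our last theorem needs no assumption on the profile.

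\begin{theo}\label{t3}
For every $\eps>0$ there is $C$ such that for every profile $P$, with probability at least $1-\eps$,
$$
|\lambda_1(G(P))-\Phi|\le\eps\Phi+C\big(\sqrt\Delta+\sqrt{d\log(d+2)}+1\big).
$$
\end{theo}

The difficulty in the upper bounds is that there are far too many test vectors for a union bound. As in \cite{KS}, we start from the fact that vertices of atypical degree form small clusters. A large eigenvalue can be detected by a bounded number of steps of the power method, started on one cluster. We run these steps on a small random sample of the edges. This produces good test vectors which are independent of nearly all the other edges, and for fixed test vectors the mean-field bound is immediate. Sampling the entries of a matrix is a familiar tool in numerical linear algebra \cite{AM}. Here it fails only at vertices whose degree is of order $\lambda_1^2$, and these are treated separately.

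Section 2 contains the probabilistic lemmas, including the lower bounds. The theorems and their corollaries are proved in Section 3, and Section 4 discusses what remains open.

Logarithms are natural, and $|x|$ is the Euclidean norm of a vector. Inequalities between matrices and the maximum $X\vee Y$ are entrywise. We write $A_F$ for the adjacency matrix of a set $F$ of pairs, and $\mass(Z)=\sum_{u<v}z_{uv}$. Pairs with $p_{uv}=0$ are ignored throughout. In the proofs $0<\eps\le1/100$ is fixed. The theorems follow after dividing $\eps$ by a constant.

\section{Some properties of graphs with independent edges}

We begin with a few facts about the cost.

\begin{lemma}\label{l1}
Let $Q$ be a profile.

\noindent $(i)$\, For $0<a\le1$ the profile $Q_a=(1-a)P+aQ$ satisfies $Q_a\ge aQ$ and $\cost(Q_a)\le a\cost(Q)$. Hence $I_W(b\lambda)\ge bI_W(\lambda)$ for $b\ge1$.

\noindent $(ii)$\, If $Q=\E(A\mid{\cal A})$ for an event ${\cal A}$, then $\Pr({\cal A})\le e^{-\cost(Q)}$.

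\noindent $(iii)$\, An event of probability $s>0$ in $G(Q)$ has probability at least $e^{-(\cost(Q)+\log2)/s}$ in $G(P)$.

\noindent $(iv)$\, $\|Q-P\|^2\le\cost(Q)$.

\noindent $(v)$\, Suppose that $\cost(Q)<\infty$ and that all nonzero entries of $P$ equal $p\le e^{-1/\eps}$. Let $Z$ be obtained from $Q$ by deleting the entries smaller than $p^\eps$. Then $Q\le(P\vee Z)+X$ for a profile $X$, where
$$
\mass(Z)\le\frac{\cost(Q)}{(1-2\eps)\log(1/p)},\qquad\|X\|^2\le4p^\eps\cost(Q).
$$
\end{lemma}

\proof Part (i) follows from the convexity of $h$ in $q$. For (ii), the conditioned measure has relative entropy $-\log\Pr({\cal A})$ with respect to $G(P)$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals (see \cite{Csi}), and this sum is $\cost(Q)$. If the event in (iii) has probability $s'$ in $G(P)$, then $\cost(Q)\ge h(s,s')\ge s\log(1/s')-\log2$. Part (iv) follows from $h(q,p)\ge2(q-p)^2$, on bounding the norm by the Frobenius norm.

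For (v) we use the elementary inequalities
\begin{equation}\label{hineq}
h(q,p)\ge q\log(q/p)-q,\qquad h(q,p)\ge\frac{(q-p)^2}{2q}\quad(q\ge p).
\end{equation}
The first gives $h(q,p)\ge(1-2\eps)q\log(1/p)$ for $q\ge p^\eps$. Let $X$ have entries $q_{uv}-p$ where $p<q_{uv}<p^\eps$, and zeros elsewhere. The second inequality bounds its Frobenius norm. \qed

Next we prove the lower bounds.

\begin{lemma}\label{l2}
$(i)$\, If $\lambda$ is large enough in terms of $\eps$, then $\Pr(\lambda_1\ge(1-2\eps)\lambda)\ge\frac13e^{-I(\lambda)}$.

\noindent $(ii)$\, If $\Phi$ is large enough in terms of $\eps$, then $\Pr(\lambda_1\ge(1-4\eps)\Phi)\ge1-\eps$.
\end{lemma}

\proof Let $x\ge0$ be a unit vector, let ${\cal F}$ be a set of pairs, and put $f(Y)=\sum_{uv\in{\cal F}}2y_{uv}x_ux_v$. Under any profile the variance of $f(A)$ is at most $1/2$. Thus for every $Q$ the event $f(A)\ge(1-\eps)f(Q)-\eps\lambda$ has probability at least $1-1/(2\eps^2\lambda^2)$ in $G(Q_{1-\eps})$. By Lemma \ref{l1}(i),(iii), in $G(P)$ we have
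\begin{equation}\label{tilt}
\Pr\big(f(A)\ge(1-\eps)f(Q)-\eps\lambda\big)\ge\tfrac13e^{-(1-\eps/2)\cost(Q)}.
\end{equation}
To get (i), take a profile $Q$ attaining $I(\lambda)$, its Perron vector $x$, and all pairs.

For (ii) put $\lambda=\Phi$ and let $r$ attain the maximum in the definition of $\Phi$. If $\log r\le\eps^2\lambda^2$, then $\|P\|\ge(1-\eps)\lambda$ by Lemma \ref{l1}(iv). In this case we apply Chebyshev's inequality to $x^TAx$, where $x$ is the Perron vector of $P$. So we may assume that $r$ is large.

Given $W$ with $|W|<r$, choose $Q$ with $\cost(Q)\le\log r$ and $\|Q^W\|\ge\lambda$. Let $x$ be the Perron vector of $Q^W$ and let $U=\{v:x_v\ge1/\log r\}$, so that $|U|\le\log^2r$. Define $f$ as above using the pairs which avoid $W$ and meet $U$, and define $f'$ using the pairs which avoid $W\cup U$. Then $f(Q)+f'(Q)\ge\lambda$. By the Cauchy--Schwarz inequality and (\ref{hineq}),
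$$
f'(Q)-f'(P)\le\Big(\frac{2f'(Q)}{\log^2r}\Big)^{1/2}(2\log r)^{1/2}\le\eps f'(Q)+1 .
$$
Consequently, if the event in (\ref{tilt}) occurs and also $f'(A)\ge f'(P)-\eps\lambda$, then $\lambda_1\ge x^TAx\ge(1-4\eps)\lambda$.

Start with $W=\emptyset$ and repeat this construction $\lfloor r/\log^2r\rfloor$ times, adding $U$ to $W$ each time. The resulting events (\ref{tilt}) depend on disjoint sets of pairs, and each has probability at least $r^{-1+\eps/2}/3$. So with probability at least $1-\eps/2$ one of them occurs. Condition on the index of the first one that does. The pairs in the corresponding sum $f'$ are not affected by the conditioning, so $f'(A)\ge f'(P)-\eps\lambda$ with probability at least $1-\eps/2$. \qed

We now fix the parameters for the upper bounds. Let $\ell$ be the least integer with $(1-\eps)^\ell\le\eps/4$. Let $\gamma>0$ be sufficiently small in terms of $\eps$, and let $\lambda$ be sufficiently large in terms of $\eps$ and $\gamma$. Put
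$$
\alpha=\eps/2,\qquad K=\gamma^{-1}\log\lambda,\qquad d_0=\gamma\lambda^2/K,
$$
and assume that
\begin{equation}\label{assume}
\|P\|\le\lambda,\qquad d\le d_0 .
\end{equation}
By the Perron--Frobenius theorem, applied to each irreducible block of $P$, there is a strictly positive vector $\pi$ with $P\pi\le\lambda\pi$. Define
$$
S_1(v)=\sum_uA_{uv}\min\Big\{1,\frac{K\pi_u}{\lambda\pi_v}\Big\},\qquad S_2(v)=\frac K{d_0}\sum_uA_{uv}.
$$
Both sums have coefficients in $[0,1]$ and expectation at most $K$. Call $v$ {\em bad} if one of them exceeds $(1+\eps)K$, and {\em good} otherwise.

\begin{lemma}\label{l3}
For every set $U$ of $k$ vertices and every set $F$ of pairs,
$$
\Pr(\mbox{all vertices of $U$ are bad}\mid F\subset G)\le2^ke^{|F|}e^{-\eps^2Kk/8}.
$$
\end{lemma}

\proof There are $2^k$ ways to choose one of the two sums at each vertex of $U$. The total $S$ of the chosen sums is a combination of independent edge indicators with coefficients in $[0,2]$, and $\E S\le Kk$. Let $s=\eps/4$. Since $e^t\le1+t+t^2$ on $[0,1]$,
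$$
\E(e^{sS}\mid F\subset G)\le e^{2s|F|}e^{(s+2s^2)Kk}.
$$
Markov's inequality for the event $S\ge(1+\eps)Kk$ finishes the proof. \qed

A set $B$ of pairs is a {\em hub system} with set of centers $U_0$ if every pair of $B$ meets $U_0$, and every vertex of $U_0$ lies in more than $\gamma\lambda^2$ pairs of $B$. The empty set is a hub system with no centers. A {\em pattern} with root $r$ and size $k\ge1$ consists of a set $U$ of $k$ vertices, a tree $T$ which contains $U\cup\{r\}$ and has at most $2\ell k$ edges, and a hub system $B$ with centers $U_0\subset U$.

\begin{lemma}\label{l4}
Let $(w_{uv})$ be a nonnegative symmetric matrix with row sums at most $\lambda^2$. Then
$$
\sum e^{-2|B|/\gamma}\prod_{uv\in T\cup B}w_{uv}\le\lambda^{5\ell k},
$$
where the sum is over all patterns with a given root $r$ and a given size $k$.
\end{lemma}

\proof There are at most $4^t$ rooted ordered trees with $t$ edges. Labeling their vertices one by one, we see that the trees with $t$ edges containing $r$ have total weight at most $(4\lambda^2)^t$. Given $T$, there are at most $3^{t+1}$ choices for $U$ and $U_0$, and at most $2^t$ choices for $B\cap T$. The total weight of the choices for $B\setminus T$ is at most the product of $1+w_{uv}$ over the pairs meeting $U_0$, which is at most $e^{\lambda^2|U_0|}$. This factor is canceled by $e^{-2|B|/\gamma}\le e^{-\lambda^2|U_0|}$. Finally, $\sum_{t\le2\ell k}3(24\lambda^2)^t\le\lambda^{5\ell k}$. \qed

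\section{The proof of the main results}

We first list the deterministic bounds that will be used.

\begin{prop}\label{p1}
Let $X$ and $Y$ be nonnegative matrices, symmetric except possibly in $(i)$ and $(ii)$.

\noindent $(i)$\, If $X\le Y$, then $\|X\|\le\|Y\|$.

\noindent $(ii)$\, If $X$ has row sums at most $a$ and column sums at most $b$, then $\|X\|\le\sqrt{ab}$. In particular, a forest with degrees at most $b$ has norm at most $2\sqrt b$.

\noindent $(iii)$\, If $X\pi\le a\pi$ for a strictly positive vector $\pi$, then $\|X\|\le a$.

\noindent $(iv)$\, If $X$ is a profile, then $\|X\|^2\le2\mass(X)$. If its support is bipartite, then $\|X\|^2\le\mass(X)$.

\noindent $(v)$\, $\|X+Y\|\le\max\{\|X\|,\|Y\|\}+\sqrt{\|XY\|}$.
\end{prop}

\proof Parts (i)--(iv) are standard. For (v), let $\varphi$ be a unit Perron vector of $X+Y$ with eigenvalue $\nu>\max\{\|X\|,\|Y\|\}$. Then $(\nu-X)X\varphi=XY\varphi$, so $|X\varphi|\le\|XY\|/(\nu-\|X\|)$. Also $|X\varphi|\ge\nu-\|Y\|$. Therefore $(\nu-\|X\|)(\nu-\|Y\|)\le\|XY\|$. \qed

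The next proposition is the central step. It holds for any numbering of the vertices. Write $W_r=\{1,\ldots,r-1\}$ and $I_r=I_{W_r}$, and for a hub system $B$ put
$$
J_r(B)=\min\big\{\cost(Q):\ \|(Q\vee A_B)^{W_r}\|\ge(1+14\eps)\lambda\big\}.
$$

\begin{prop}\label{p2}
Assume $(\ref{assume})$, and let $(w_{uv})\ge P$ be a symmetric matrix with row sums at most $\lambda^2$. Then
$$
\Pr\big(\lambda_1\ge(1+20\eps)\lambda\big)\le\frac1\lambda\sum_{r=1}^n\max_B\Big\{e^{-(1-\alpha)J_r(B)}\prod_{uv\in B}\frac{e^{3/\gamma}p_{uv}}{w_{uv}}\Big\},
$$
where $B$ ranges over all hub systems. If the event on the left is intersected with $\Delta\le\gamma\lambda^2$, then only $B=\emptyset$ is needed.
\end{prop}

\proof For every vertex set $U$ fix a $1/2$-net of at most $5^{|U|}$ points in the unit sphere of $\mathbb R^U$. Let $\delta=\eps/(4\ell)$. Let $R_1,\ldots,R_\ell$ be random sets of pairs, independent of each other and of $G$, each containing every pair independently with probability $\delta$. Let $R$ be their union.

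Suppose we are given a pattern with $T\cup B\subset G$, and a point $y$ of the net for $U$. Define
$$
\widetilde A_j=A_B+\delta^{-1}A_{(G\cap R_j)\setminus B},\qquad y_0=y,\qquad y_j=\widetilde A_jy_{j-1}\quad(1\le j\le\ell).
$$
Let $A'$ be the adjacency matrix of $G$ with the edges in $(R\cup T)\setminus B$ deleted. We say that the pattern and $y$ {\em succeed} if $y_{\ell-1}$ and $y_\ell$ are nonzero, vanish on $W_r$, and satisfy
\begin{equation}\label{success}
y_\ell^TA'y_{\ell-1}\ge(1+14\eps)\lambda\,|y_\ell|\,|y_{\ell-1}| .
\end{equation}

Success is unlikely. Indeed, condition on $T\cup B\subset G$, on the sets $R_j$ and on $G\cap R$. This fixes the vectors $y_j$, while the pairs outside $R\cup T\cup B$ keep their original distribution. Let $Q$ consist of the conditional probabilities of these pairs given success, and let it agree with $P$ elsewhere. Inequality (\ref{success}) is linear in $A'$, so it also holds for the conditional mean of $A'$. This mean is at most $Q\vee A_B$, and thus $\cost(Q)\ge J_r(B)$. By Lemma \ref{l1}(ii),
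\begin{equation}\label{succprob}
\Pr(\mbox{success}\mid T\cup B\subset G)\le e^{-J_r(B)}.
\end{equation}

Now fix a graph $G$ with $\mu:=\lambda_1\ge(1+20\eps)\lambda$. We will find a pattern and a point $y$ such that $T\cup B\subset G$, all vertices of $U$ are bad, and success has probability at least $1/2$ over the choice of the sets $R_j$.

First consider the subgraph induced by the good vertices. Call an edge $uv$ {\em steep} at $v$ if $\pi_u>\lambda\pi_v/K$. The edges which are steep at neither end form a graph of norm at most $(1+\eps)\lambda$, by the bound on $S_1$ and Proposition \ref{p1}(iii). A good vertex $v$ has at most $2K$ edges which are steep at $v$, and has degree at most $2d_0$. By Proposition \ref{p1}(ii), the steep edges form a graph of norm at most $4\sqrt{Kd_0}=4\sqrt\gamma\lambda$. So the good subgraph has norm at most $(1+2\eps)\lambda\le(1-\eps)\mu$.

Let $\varphi=\varphi_g+\varphi_b$ be a unit Perron vector of $G$, split into its parts on the good and the bad vertices. The eigenvalue equation on the good vertices gives $\mu|\varphi_g|\le(1-\eps)\mu|\varphi_g|+\mu|\varphi_b|$. Hence $|\varphi_b|\ge\eps/2$, and
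$$
|A^\ell\varphi_b|\ge\varphi^TA^\ell\varphi_b=\mu^\ell|\varphi_b|^2\ge\tfrac\eps2\mu^\ell|\varphi_b| .
$$
Link two bad vertices if their distance in $G$ is at most $2\ell$, and call the resulting components {\em clusters}. The $\ell$-neighborhoods of different clusters are disjoint. It follows that for some cluster $U$ the restriction of $A^\ell$ to $\mathbb R^U$ has norm at least $\eps\mu^\ell/2$. So some point $y$ of the net for $U$ satisfies $|A^\ell y|\ge\eps\mu^\ell/4$, and therefore
\begin{equation}\label{power}
|A^jy|\ge\tfrac\eps4\mu^j\qquad(0\le j\le\ell).
\end{equation}
Let $z$ and $z'$ be the unit vectors in the directions of $A^{\ell-1}y$ and $A^\ell y$. The sequence $|A^jy|$ is log-convex, so
\begin{equation}\label{bilinear}
z'^TAz=\frac{|A^\ell y|}{|A^{\ell-1}y|}\ge|A^\ell y|^{1/\ell}\ge(1-\eps)\mu .
\end{equation}

Let $N$ be the $\ell$-neighborhood of $U$ in $G$, and let $r$ be its smallest vertex. There is a tree $T$ in $G[N]$ which contains $U\cup\{r\}$ and has at most $2\ell|U|$ edges. Let $U_0$ be the set of vertices of $N$ with degree greater than $\gamma\lambda^2$. These vertices are bad, so $U_0\subset U$. Let $B$ be the set of all edges of $G$ meeting $U_0$. This defines our pattern. Note that $B=\emptyset$ if $\Delta\le\gamma\lambda^2$.

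It remains to verify success. All vectors $y_j$ are supported on $N$, and so vanish on $W_r$. We have $\E\widetilde A_j=A$, and every vertex of $N$ has at most $\gamma\lambda^2$ edges outside $B$. Thus for a fixed vector $x$ supported on $N$,
$$
\E|(\widetilde A_j-A)x|^2\le\delta^{-1}\sum_{uv\in G\setminus B}(x_u^2+x_v^2)\le\delta^{-1}\gamma\mu^2|x|^2 .
$$
Since $\E y_j=A^jy$, the quantities $\sigma_j=\E|y_j-A^jy|^2$ satisfy
$$
\sigma_j\le\mu^2\sigma_{j-1}+\delta^{-1}\gamma\mu^2(\sigma_{j-1}+\mu^{2j-2}),\qquad\sigma_0=0 .
$$
This gives $\sigma_j\le((1+\gamma/\delta)^j-1)\mu^{2j}$. As $\gamma$ is small, (\ref{power}) and Markov's inequality show that with probability at least $3/4$ the unit vectors in the directions of $y_{\ell-1}$ and $y_\ell$ are within distance $\eps$ of $z$ and $z'$, respectively.

Next, the sum of $A_{uv}|z'_uz_v|$ over the ordered pairs $(u,v)$ with $uv\in R$ has expectation at most $\ell\delta\mu=\eps\mu/4$. With probability at least $3/4$ it is at most $\eps\mu$. The forest $T\setminus B$ has degrees at most $\gamma\lambda^2$, so each of its subgraphs has norm at most $2\sqrt\gamma\lambda\le\eps\mu$. Together with (\ref{bilinear}) this gives $z'^TA'z\ge(1-3\eps)\mu$. Since $\|A'\|\le\mu$, with probability at least $1/2$ we get
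$$
y_\ell^TA'y_{\ell-1}\ge(1-5\eps)\mu\,|y_\ell|\,|y_{\ell-1}|,
$$
which implies (\ref{success}).

We can now take a union bound over patterns and net points. The probability that all vertices of $U$ are bad and success occurs is at most the $\alpha$-th power of the bound in Lemma \ref{l3} times the $(1-\alpha)$-th power of the bound (\ref{succprob}). Hence the probability in the proposition is at most
$$
2\sum_{r,k}\ \sum_{\rm patterns}5^k\Big(2^ke^{2\ell k+|B|}\lambda^{-\eps^2k/(8\gamma)}\Big)^\alpha e^{-(1-\alpha)J_r(B)}\prod_{uv\in T\cup B}p_{uv}.
$$
Bound $p_{uv}$ by $w_{uv}$ on $T\setminus B$, and write $p_{uv}=w_{uv}\cdot p_{uv}/w_{uv}$ on $B$. Use $e^{\alpha|B|}\le e^{3|B|/\gamma}e^{-2|B|/\gamma}$ and apply Lemma \ref{l4}. For each $r$ this leaves the maximum in the proposition, multiplied by
$$
2\sum_{k\ge1}\big(10e^{2\ell}\lambda^{5\ell-\alpha\eps^2/(8\gamma)}\big)^k .
$$
This factor is at most $1/\lambda$ when $\gamma$ is small and $\lambda$ is large. \qed

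For $B=\emptyset$, Lemma \ref{l1}(i) gives $(1-\alpha)J_r(B)\ge(1+\eps)I_r(\lambda)$. Taking $w=P$, we obtain for every profile satisfying (\ref{assume})
\begin{equation}\label{nohub}
\Pr\big(\lambda_1\ge(1+20\eps)\lambda,\ \Delta\le\gamma\lambda^2\big)\le\frac1\lambda\sum_re^{-(1+\eps)I_r(\lambda)}.
\end{equation}
For random subgraphs we can also deal with the hubs.

\begin{prop}\label{p3}
Let $G=H_p$, where $H$ has maximum degree $D$ and $d=Dp\le\lambda$. Put $\beta=\Pr(\Bin(\lfloor D/2\rfloor,p)\ge\lambda^2)$. Then
$$
\Pr\big(\lambda_1\ge(1+20\eps)\lambda\big)\le\frac1\lambda\sum_{r=1}^n\max\big\{\beta,\ e^{-(1+\eps)I_r(\lambda)}\big\}.
$$
\end{prop}

\proof Condition (\ref{assume}) holds, so it suffices to bound each term in Proposition \ref{p2} for a suitable $w$.

We start with the case $D\le\lambda^2p^{-\alpha/2}$, in which the edges of a hub have few possible positions. Take $w_{uv}=p^{\alpha/2}$ on the edges of $H$, and zero elsewhere. If $B\ne\emptyset$, then $D>\gamma\lambda^2$, so $p\le1/(\gamma\lambda)$ and $e^{3/\gamma}p/w_{uv}\le p^{1-\alpha}$. Moreover, $\cost(Q\vee A_B)\le\cost(Q)+|B|\log(1/p)$, and hence
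$$
|B|\log(1/p)+J_r(B)\ge I_r((1+14\eps)\lambda).
$$
By Lemma \ref{l1}(i), each term is at most $e^{-(1+\eps)I_r(\lambda)}$.

Now assume that $D>\lambda^2p^{-\alpha/2}$, and put $\kappa=\log(\lambda^2/d)$. Then
$$
p\le1/\lambda,\qquad\log\lambda\le\kappa\le\log(1/p),\qquad pd=d^2/D\le p^{\alpha/2}.
$$
Take $w_{uv}=\lambda^2/D$ on the edges of $H$, so that $e^{3/\gamma}p/w_{uv}=e^{3/\gamma-\kappa}\le e^{-(1-\alpha)\kappa}$. With $t=\lceil\lambda^2\rceil\le\lfloor D/2\rfloor$ we have $\beta\ge(d/(3t))^te^{-2d}\ge e^{-(1+\eps)\kappa\lambda^2}$. Since $(1-\alpha)(1+2\eps)\ge1+\eps$, it is enough to prove that
\begin{equation}\label{dichotomy}
\kappa|B|+\cost(Q)\ge(1+2\eps)\min\{\kappa\lambda^2,I_r(\lambda)\}
\end{equation}
for every hub system $B$ and every $Q$ with $\|(Q\vee A_B)^{W_r}\|\ge(1+14\eps)\lambda$.

We may assume that the left side of (\ref{dichotomy}) is less than $(1+2\eps)\kappa\lambda^2$. Apply Lemma \ref{l1}(v) to $Q$, and let $Z$ be the entrywise maximum of $A_B$ and the profile of large entries of $Q$. Then
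$$
Q\vee A_B\le(P\vee Z)+X,\qquad\mass(Z)\le(1+5\eps)\lambda^2,\qquad\|X\|\le\eps\lambda/2 .
$$
Refer to the row sums of $Z$ as degrees. They add up to at most $3\lambda^2$. Put $\gamma_j=\gamma\eps^{5j}$. By the pigeonhole principle there is $0\le j\le6/\eps^2$ such that the degrees lying in $[\gamma_{j+1}\lambda^2,\gamma_j\lambda^2)$ add up to at most $\eps^2\lambda^2/2$. The part of $Z$ meeting the vertices with these degrees has norm at most $\eps\lambda$, by Proposition \ref{p1}(iv).

Call the other vertices {\em high} or {\em low}, according as their degree is above or below this interval. There are at most $3/\gamma_j$ high vertices, and they include the centers of $B$. The part of $Z$ inside the set of high vertices has norm at most $3/\gamma_j\le\eps\lambda/2$. Let $Z_1$ be the part of $Z$ between high and low vertices, let $Z_2$ be the part inside the set of low vertices, and let $Q'=P\vee Z_2$. We have shown that
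\begin{equation}\label{sum}
\|(Z_1+Q')^{W_r}\|\ge(1+12\eps)\lambda .
\end{equation}
No pair of $B$ appears in $Z_2$. So every entry of $Q'$ is the corresponding entry of $P$ or of $Q$, and $\cost(Q')\le\cost(Q)$. Since $Z_1$ is bipartite, $\|Z_1\|\le(1+3\eps)\lambda$.

We claim that $Z_1$ and $Q'$ hardly interact. If $x$ is a row of $Z_1$ with sum $s$, then the entries of $Px$ are at most $ps$ and add up to at most $ds$. Thus $|Px|^2\le pds^2$, and summing over the rows gives $\|Z_1P\|^2\le9pd\lambda^4$. The matrix $Z_1Z_2$ has nonzero rows only at high vertices and nonzero columns only at low vertices. Its entries in column $v$ are at most the degree of $v$. Therefore
$$
\|Z_1Z_2\|^2\le\frac3{\gamma_j}\cdot\gamma_{j+1}\lambda^2\cdot3\lambda^2=9\eps^5\lambda^4 .
$$
It follows that $\|Z_1Q'\|\le\eps^2\lambda^2$, and the same bound holds after the vertices of $W_r$ are deleted from both factors. By (\ref{sum}) and Proposition \ref{p1}(v), $\|Q'^{\,W_r}\|\ge(1+11\eps)\lambda$. Hence $\cost(Q)\ge(1+11\eps)I_r(\lambda)$, which proves (\ref{dichotomy}). \qed

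\noindent{\bf Proof of Theorem \ref{t2}.}\ The upper bound follows from Proposition \ref{p3}, because $I_r\ge I$ and $\beta\le\Pr(\Bin(D,p)\ge\lambda^2)$. For the lower bound use Lemma \ref{l2}(i), and the fact that a vertex of degree at least $\lambda^2$ forces $\lambda_1\ge\lambda$. \qed

\noindent{\bf Proof of Theorems \ref{t1} and \ref{t3}.}\ We make two preliminary observations. First, $\sqrt\Delta$ is the largest Euclidean norm of a row of $A$, which is a convex $1$-Lipschitz function of the edge indicators. Let $m$ be its median. Talagrand's inequality \cite{Tal} gives
\begin{equation}\label{tal}
\Pr(|\sqrt\Delta-m|\ge t)\le4e^{-t^2/4}.
\end{equation}
Second, if $\lambda>\Phi$, then the vertices can be numbered so that
\begin{equation}\label{order}
\sum_re^{-(1+\eps)I_r(\lambda)}=O(1/\eps).
\end{equation}
Indeed, for each $j\ge0$ with $2^j\le n$ there is a set $V_j$ of fewer than $2^j$ vertices with $I_{V_j}(\lambda)>\log2^j$. List the vertices of $V_0,V_1,\ldots$ first, in this order. If $2^{j+1}\le r<2^{j+2}$, then $V_j\subset W_r$. Thus $I_r(\lambda)\ge\log(r/4)$ for all $r$, and (\ref{order}) follows.

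To prove Theorem \ref{t1}, put $\lambda=(1+\eps)\max\{m,\Phi\}$. Then $\lambda\to\infty$ and $\lambda\ge\|P\|=Dp$. A $D$-regular graph has an orientation with all outdegrees at least $\lfloor D/2\rfloor$, and the outdegrees of $H_p$ in this orientation are independent. Hence
$$
\tfrac12\le\Pr(\Delta<\lambda^2)\le(1-\beta)^n,
$$
so $n\beta\le1$. By Proposition \ref{p3} and (\ref{order}), the probability that $\lambda_1\ge(1+20\eps)\lambda$ is $O(1/(\eps\lambda))=o(1)$. The matching lower bound follows from $\lambda_1\ge\sqrt\Delta$ and Lemma \ref{l2}(ii). Finally, (\ref{tal}) allows us to replace $m$ by $\sqrt\Delta$.

To prove Theorem \ref{t3}, put $\lambda=(1+\eps)\Phi+C'(m+\sqrt{d\log(d+2)}+1)$, where $C'$ is large in terms of $\eps$ and $\gamma$. Then (\ref{assume}) holds, and $\Pr(\Delta>\gamma\lambda^2)\le\eps$ by (\ref{tal}). By (\ref{nohub}) and (\ref{order}), $\lambda_1\le(1+20\eps)\lambda$ with probability at least $1-2\eps$. We again replace $m$ by $\sqrt\Delta$ using (\ref{tal}). The lower bound is Lemma \ref{l2}(ii) if $\Phi$ is large, and is trivial otherwise. \qed

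\noindent{\bf Proof of Corollary \ref{c1}.}\ (i) Let $\Phi_0=\max\{\|Q\|:\cost(Q)\le\log n\}$. Clearly $\Phi\le\Phi_0$. Let $Q$ attain $\Phi_0$ and let $x$ be its unit Perron vector. Put $r=\lceil n/\log n\rceil$ and let $|W|<r$. By averaging, after moving $Q$ by an automorphism of $H$ we may assume that $\sum_{v\in W}x_v^2\le1/\log n$. Then $\|Q^W\|\ge x^TQ^Wx\ge(1-2/\log n)\Phi_0$. Now apply Lemma \ref{l1}(i) with $a=\log r/\log n=1-o(1)$.

(ii) Put $M=\log n/\log(1/p)$. The profiles $P\vee A_F$ show that $\Phi_0\ge\max\{Dp,\rho\}$. By Theorem \ref{t1} it suffices to show that $\Phi_0\le(1+o(1))\max\{Dp,\rho\}+O(1)$. If $Dp\gg\sqrt{\log n}$, this follows from Lemma \ref{l1}(iv). Passing to a subsequence, we may therefore assume that $Dp=O(\sqrt{\log n})$. Then $p\to0$, $p^2D=O(1)$ and $M\le D$, and a star gives $\rho\ge\sqrt M-1$.

Let $\cost(Q)\le\log n$. Lemma \ref{l1}(v) gives $Q\le P+Z+X$ with $\mass(Z)\le(1+3\eps)M$ and $\|X\|=o(\sqrt M)$. The matrix $Z/(1+3\eps)$ is a convex combination of adjacency matrices of subgraphs of $H$ with at most $\lceil M\rceil$ edges, so $\|Z\|\le(1+3\eps)(\rho+1)$. A row $x$ of $Z$ with sum $s$ satisfies $|Px|^2\le p^2(Ds+o(D)s^2)$, whence $\|ZP\|^2=O(M)+o(M^2)$. Proposition \ref{p1}(v) now gives $\|Q\|\le(1+3\eps+o(1))\max\{Dp,\rho\}+O(1)$. As $\eps$ is arbitrary, we are done. \qed

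\noindent{\bf Proof of Corollary \ref{c2}.}\ Planting a clique gives $I(\lambda)\le(\frac12+o(1))\lambda^2\log(1/p)$. Conversely, let $Q$ attain $I(\lambda)$ and write $Q\le P+Z+X$ as in Lemma \ref{l1}(v). Then $\|X\|=o(\lambda)$. The estimate for $Z_1P$ in the proof of Proposition \ref{p3} gives $\|ZP\|\le2\sqrt{np^2}\,\mass(Z)=o(\lambda^2)$. Since $\|P\|\le\lambda/(1+\delta)$, Proposition \ref{p1}(v) forces $\|Z\|\ge(1-o(1))\lambda$. So $\mass(Z)\ge(\frac12-o(1))\lambda^2$, and $I(\lambda)=(\frac12+o(1))\lambda^2\log(1/p)$.

Also $-\log\Pr(\Bin(n-1,p)\ge\lambda^2)=(1+o(1))\lambda^2\log(\lambda^2/(np))$, so $\Psi(\lambda)=(1+o(1))R$. The same computation applies to $\lambda/(1\pm\eps)$ for small $\eps$, and Theorem \ref{t2} completes the proof. \qed

We close this section by recovering (\ref{ks}). For $H=K_n$, Lemma \ref{l1}(v) gives $\Phi\le np+O(1)$ if $p\le n^{-1/2}$, and Lemma \ref{l1}(iv) gives $\Phi=(1+o(1))np$ otherwise. For the hypercube the case $p>1/2$ again follows from Lemma \ref{l1}(iv). If $p\le1/2$, then Corollary \ref{c1}(ii) applies, and $\rho\le\sqrt M$ because the hypercube is bipartite. The $n/2$ vertices of one color class have independent degrees, and each degree is at least $t$ with probability at least $p^t$ for integers $t\le D$. So a.s. $\Delta\ge(1-o(1))M-1$, and $\rho$ can be dropped from the maximum.

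\section{Concluding remarks}

Theorem \ref{t1} does not extend to all graphs $H$. Let $H$ be the $D$-ary tree of depth two and let $p=1/2$. Then $\sqrt\Delta$ and $\Phi$ are both $(1+o(1))\sqrt{D/2}$, while $\lambda_1=(1+o(1))\sqrt D$. Here two layers of typical vertices of high degree reinforce each other. For an arbitrary profile, Theorem \ref{t3} leaves the asymptotic value of $\lambda_1$ undetermined when $\Phi^2=O(\Delta+d\log d)$. A formula in that range would have to account for such layers.

We expect that the term $\sqrt{d\log(d+2)}$ in Theorem \ref{t3} is unnecessary. It appears because a bad vertex must be rare enough to pay for the paths joining it to its cluster.

Our argument uses the nonnegativity of $A$ in an essential way, most visibly in the bound for the good subgraph. Krivelevich and Sudakov \cite{KS} also asked about dilute random matrices, whose entries carry random signs. For those supported on an arbitrary regular graph, the typical fluctuations are no longer negligible compared with the mean, and our method does not give the first order asymptotics of the norm.

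\end{document}
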